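\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A short proof of Munteanu's gradient estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Munteanu's refinement of the Cheng--Yau gradient
estimate. It uses the maximum principle once, treats all radii together, and
gives explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a positive harmonic function on a geodesic ball $B_p(2R)$ in a
complete Riemannian manifold of dimension $m\geq 2$, and suppose that
$Ric\geq -(m-1)K$ on this ball, with $K\geq 0$. The gradient estimate of Cheng
and Yau \cite{CY}, in the form due to Li and Wang \cite{LW}, reads
\begin{equation}
\sup_{B_p(R)}|\nabla \log f|\leq (m-1)\sqrt{K}+\frac{C(m)}{R}.  \label{cy}
\end{equation}
Hyperbolic space shows that the coefficient $m-1$ cannot be lowered. The error
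term can be: Munteanu \cite{M} proved that for $K=1$ it may be replaced by
$C_1R^{-1}e^{-C_2R}$, where $C_1$ depends only on $m$ and $C_2>0$ is universal.
We prove his theorem in the following form, which gives $C_1=4(m-1)$ and
$C_2=1/4$.

\begin{theorem}\label{main}
Let $M$ be a complete Riemannian manifold of dimension $m\geq 2$, let $R>0$,
and suppose that $Ric\geq -(m-1)$ on $B_p(2R)$. Then every positive harmonic
function $f$ on $B_p(2R)$ satisfies
\begin{equation*}
\sup_{B_p(R)}|\nabla \log f|\leq (m-1)\coth \frac{R}{4}
\leq m-1+\frac{4(m-1)}{R}\,e^{-R/4}.
\end{equation*}
\end{theorem}

If $Ric\geq -(m-1)K$ with $K>0$, scaling turns the bound into
$(m-1)\sqrt{K}\coth (\sqrt{K}R/4)$. This implies (\ref{cy}) with
$C(m)=4(m-1)$, and the case $K=0$ follows in the limit.

The proof in \cite{M} uses the cut-off $1-\exp (\alpha (R-R^2/r))$, where $r$
is the distance from $p$. It needs (\ref{cy}) as an a priori bound, assumes $R$
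large, and ends with a two-case estimate of an auxiliary function of $r$. More
recently Hu and Yu \cite{HY}, building on work of Xu \cite{X}, compared
$|\nabla \log f|$ with multiples of $\sinh R/(\cosh R-\cosh r)$. At the center
of a ball of radius $R$ they obtain the bound $(2m-3)\coth (R/2)$. This is
optimal for surfaces, and implies Munteanu's theorem there, but its leading
constant exceeds $m-1$ when $m\geq 3$.

Our proof follows the method of Yau \cite{Y} and Cheng--Yau \cite{CY}. The
differential inequality (\ref{boch}) is a weakened form of the standard one in
\cite{LW}, and the support function at the maximum point is Calabi's \cite{C}.
From \cite{M} we take the idea of keeping the zeroth order term in the cut-off
instead of bounding it by a constant. The cut-off itself,
$\cosh (R/2)-\cosh (r/2)$, is the denominator of Hu and Yu with both arguments
halved. The point of this note is that, with this choice, the zeroth order term
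and the Laplacian of the cut-off combine into one product, and the resulting
quadratic inequality is settled by the addition formula for $\cosh$. No earlier
gradient estimate is needed. Basing the support function at the midpoint of a
geodesic also removes the limiting argument at the cut locus.

\section{Proof of the theorem}

Besides Bochner's formula we use only the Laplacian comparison theorem, in the
following form (see \cite{C,P}). If $q$ is an interior point of a minimizing
geodesic ending at $x$, then $x$ is not in the cut locus of $q$, so
$d(q,\cdot )$ is smooth near $x$, with unit gradient. If moreover
$Ric\geq -(m-1)$ along the geodesic, then
$\Delta d(q,\cdot )\leq (m-1)\coth d(q,x)$ at $x$.

\begin{proof}
Put $n=m-1$. We show that if $f$ is positive and harmonic, and $Ric\geq -n$, on
a neighborhood of the closed ball $\overline{B}_p(R)$, then
\begin{equation}
|\nabla \log f|(p)\leq n\coth \frac{R}{4}.  \label{center}
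\end{equation}
The theorem follows by applying (\ref{center}) to
$\overline{B}_x(R)\subset B_p(2R)$ for each $x\in B_p(R)$, since
$\coth t=1+e^{-t}/\sinh t\leq 1+e^{-t}/t$ for $t>0$.

Let $h=\log f$ and $u=|\nabla h|$, so that $\Delta h=-u^2$. At a point where
$u>0$, take an orthonormal frame with $e_1=\nabla h/u$. Then $u_i=h_{1i}$, and
the Cauchy--Schwarz inequality gives
\begin{equation*}
|\nabla ^2h|^2-|\nabla u|^2\geq \sum_{i=2}^{m}h_{ii}^2
\geq \frac{(u^2+u_1)^2}{n}\geq \frac{u^4+2u^2u_1}{n}.
\end{equation*}
By Bochner's formula,
\begin{align*}
u\Delta u&=|\nabla ^2h|^2-|\nabla u|^2+\langle \nabla h,\nabla \Delta h\rangle
+Ric(\nabla h,\nabla h)\\
&\geq \frac{u^4+2u^2u_1}{n}-2u^2u_1-nu^2.
\end{align*}
Hence $v=u/n$ satisfies, wherever it is positive,
\begin{equation}
\frac{\Delta v}{v}\geq nv^2-n-2(n-1)|\nabla v|.  \label{boch}
\end{equation}

Now write $r=d(p,\cdot )$, $C=\cosh (R/2)$, $S=\sinh (R/2)$, and consider
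\begin{equation*}
F=\Bigl( C-\cosh \frac{r}{2}\Bigr) v\qquad \text{on }\overline{B}_p(R).
\end{equation*}
Since $S/(C-1)=\coth (R/4)$, it suffices to prove that $F\leq S$. Suppose
instead that the maximum of $F$, attained at $x_0$, is greater than $S$. Then
$r_0=r(x_0)<R$ and $v(x_0)>0$. Write $c=\cosh (r_0/2)$ and $s=\sinh (r_0/2)$.

Let $q$ be the midpoint of a minimizing geodesic from $p$ to $x_0$, and set
\begin{equation*}
\phi =C-\cosh \frac{\rho }{2},\qquad \rho =\frac{r_0}{2}+d(q,\cdot ).
\end{equation*}
We have $\rho \geq r$, with equality at $x_0$, so $\phi v$ also has a maximum
at $x_0$, of the same value as $F$. Moreover, $\phi$ is smooth near $x_0$, and
at $x_0$
\begin{equation}
\phi =C-c,\qquad |\nabla \phi |=\frac{s}{2},\qquad -\Delta \phi \leq nc.
\label{cut}
\end{equation}
Indeed, if $x_0\neq p$, then $\Delta \rho \leq n\coth (r_0/2)=nc/s$ at $x_0$,
so $-\Delta \phi =\frac{c}{4}+\frac{s}{2}\Delta \rho \leq nc$. If $x_0=p$, then
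$\phi =C-1-r^2/8-\cdots$ is a smooth function of $r^2$, with
$\nabla \phi (p)=0$ and $-\Delta \phi (p)=m/4\leq n$.

From here on we evaluate everything at $x_0$. There
$\phi \nabla v=-v\nabla \phi$, and in particular $\phi ^2|\nabla v|=Fs/2$.
Using (\ref{boch}), (\ref{cut}) and $s\leq F$, we find
\begin{align*}
0\geq \frac{\phi }{v}\Delta (\phi v)
&=\phi ^2\frac{\Delta v}{v}+\phi \Delta \phi -2|\nabla \phi |^2\\
&\geq nF^2-n\phi ^2-(n-1)Fs-nc\phi -\frac{s^2}{2}\\
&\geq n\bigl( F(F-s)-C(C-c)\bigr) .
\end{align*}
On the other hand, $F>S>s$ gives
\begin{equation*}
F(F-s)-C(C-c)>S(S-s)-C(C-c)=\cosh \frac{R-r_0}{2}-1>0.
\end{equation*}
This contradiction proves (\ref{center}), and with it the theorem.
\end{proof}

The lower bound for the Green's function obtained in \cite{M} now comes with an
explicit constant.

\begin{corollary}
Let $M$ be a complete manifold of dimension $m\geq 2$ with $Ric\geq -(m-1)$,
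and suppose that $M$ has a positive Green's function $G$. If $d(p,x)=R\geq 1$,
then
\begin{equation*}
G(p,x)\geq \bigl( 1-e^{-1/2}\bigr) ^{4(m-1)}\,e^{-(m-1)(R-1)}
\inf_{y\in \partial B_p(1)}G(p,y).
\end{equation*}
\end{corollary}

\begin{proof}
Let $\gamma$ be a unit speed minimizing geodesic from $p$ to $x$. Applying
(\ref{center}) to balls about $\gamma (t)$ with radii increasing to $t$, we get
$|\nabla \log G(p,\cdot )|\leq (m-1)\coth (t/4)$ at $\gamma (t)$. Integration
over $[1,R]$ yields
\begin{equation*}
\frac{G(p,x)}{G(p,\gamma (1))}\geq
\left( \frac{\sinh (1/4)}{\sinh (R/4)}\right) ^{4(m-1)}
\geq \bigl( 1-e^{-1/2}\bigr) ^{4(m-1)}e^{-(m-1)(R-1)}.\qedhere
\end{equation*}
\end{proof}

As observed in \cite{M}, the Green's function of $\mathbb{H}^m$ has
$|\nabla \log G|-(m-1)$ of order $e^{-2R}$ at large distance $R$ from the pole.
Thus the error in Theorem \ref{main} cannot decay faster than exponentially. We
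do not claim that the constant $1/4$ is optimal; for $m=2$ the estimate of
\cite{HY} shows that it is not.

\begin{thebibliography}{LW}

\bibitem[C]{C} E. Calabi, \emph{An extension of E. Hopf's maximum principle
with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958),
45--56.

\bibitem[CY]{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on
Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math.
\textbf{28} (1975), 333--354.

\bibitem[HY]{HY} Q. Hu and C. Yu, \emph{Some aspects of Cheng-Yau gradient
estimates}, arXiv:2511.19042.

\bibitem[LW]{LW} P. Li and J. Wang, \emph{Complete manifolds with positive
spectrum, II}, J. Differential Geom. \textbf{62} (2002), 143--162.

\bibitem[M]{M} O. Munteanu, \emph{On the gradient estimate of Cheng and Yau},
Proc. Amer. Math. Soc. \textbf{140} (2012), 1437--1443.

\bibitem[P]{P} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Graduate Texts
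in Mathematics 171, Springer, 2016.

\bibitem[X]{X} G. Xu, \emph{The growth rate of harmonic functions},
arXiv:1912.02627.

\bibitem[Y]{Y} S. T. Yau, \emph{Harmonic functions on complete Riemannian
manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
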